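\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cat}{\mathcal{C}\!\mathit{at}}
\newcommand{\Virt}{\mathsf{Virt}}
\newcommand{\alg}[1]{#1\text{-}\mathsf{alg}}
\newcommand{\algl}[1]{#1\text{-}\mathsf{alg}_l}
\newcommand{\ps}[1]{\mathsf{Ps}\text{-}#1\text{-}\mathsf{alg}}
\newcommand{\psl}[1]{\mathsf{Ps}\text{-}#1\text{-}\mathsf{alg}_l}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\To}{\Rightarrow}

\title{\bf When coherent structure is a universal property}
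\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermida showed that a cartesian 2-monad compatible with a calculus of bimodules can be replaced by a lax-idempotent 2-monad with the same strict algebras and pseudo-algebras. We give necessary and sufficient conditions for such a replacement, for an arbitrary 2-monad $T$ on an arbitrary 2-category. When $T$ is accessible and the base is locally presentable, we obtain the following.
\begin{itemize}
\item The pseudo-$T$-algebras, with their strong and lax morphisms, are always those of an accessible lax-idempotent 2-monad on a locally presentable 2-category.
\item The strict $T$-algebras can be retained as well, as in Hermida's theorem, if and only if every pseudo-algebra is a reflective localisation of a strict one.
\end{itemize}
The construction uses coalgebras for the classifier of lax morphisms in place of bimodules, and comes with a representability theorem and a universal property. Two finitary examples show that the localisation condition can fail, and that it is strictly weaker than coherence.
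\end{abstract}

\tableofcontents

\section{Introduction}

A category can carry many monoidal structures, but a multicategory comes from a monoidal category in essentially at most one way. Hermida \cite{Her01} saw in this an instance of a general phenomenon. He modelled coherent structures by pseudo-algebras for a 2-monad, and universal properties by pseudo-algebras for a \emph{lax-idempotent} 2-monad, one whose structure maps are left adjoint to its units. He then asked whether a given 2-monad $T$ on $\K$ can be replaced by a lax-idempotent 2-monad $S$, on another 2-category $\Lc$, without changing the pseudo-algebras.

Read literally, the question is answered by the identity monad on the 2-category of pseudo-algebras. The content of Hermida's answer is that it preserves much more:
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
An \emph{adjoint presentation} of $T$ is a lax-idempotent 2-monad $S$ with a morphism of 2-monads $(\Lc,S)\to(\K,T)$ inducing 2-equivalences on strict algebras, on pseudo-algebras and strong morphisms, and on pseudo-algebras and lax morphisms.
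\end{minipage}}
\end{center}
The main theorem of \cite[\S5.3]{Her01}, together with \cite[\S6]{Her01}, produces an adjoint presentation under two groups of hypotheses:
\begin{itemize}
\item $\K$ has comma objects, pullbacks of fibrations and cofibrations, stable coidentifiers, and Kleisli objects for monads on bimodules;
\item $T$ is cartesian and preserves comma objects, composites of bimodules and these Kleisli objects.
\end{itemize}
Later work on generalised multicategories and their representability \cite{CS10,CCH15,Chi15} covers many more monads, but it still starts from an extension of $T$ to some kind of bimodule.

We remove this requirement and determine exactly which hypotheses are needed.
\begin{itemize}
\item \underline{\textbf{The criterion}} (Theorem \ref{thm:main}). A 2-monad has an adjoint presentation if and only if lax morphism classifiers exist, they have an extension property, and every pseudo-algebra is a localisation of a strict one. Nothing is assumed about $\K$. The extension property is automatic when $\K$ has comma objects.
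\item \underline{\textbf{All accessible 2-monads}} (Theorem \ref{thm:all}). If one asks to preserve the pseudo-algebras with their strong and lax morphisms, but not the strict algebras, then every accessible 2-monad on a locally presentable 2-category has a lax-idempotent replacement. The replacement is again accessible, on a locally presentable 2-category.
\item \underline{\textbf{Sharpness}} (Theorem \ref{thm:examples}). Hermida's theorem, in its original form, is false for some finitary 2-monads on locally finitely presentable 2-categories. For others it is true although their pseudo-algebras cannot be strictified.
\end{itemize}

Our starting point is the comonad $Q$ which classifies lax morphisms \cite{BKP89,Lack02}. Lack and Shulman \cite[\S2.4]{LS12} proved that it is lax-idempotent given suitable limits. \v{S}t\v{e}p\'an \cite[\S6.2]{Ste25} identified its coalgebras with generalised multicategories when $T$ comes from a cartesian monad on a category with pullbacks. The idea of treating $Q$-coalgebras as multicategories comes from that work. We equip them with a suitable underlying object, and identify the algebras of the resulting monad for arbitrary $T$.

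\medskip
\noindent\underline{\textbf{Overview of the paper}:}
Part \ref{part:general} concerns arbitrary 2-monads. After the preliminaries of \S\ref{sec:prelim}, we isolate the necessary conditions in \S\ref{sec:class} and construct the 2-category of virtual algebras in \S\ref{sec:virt}. In \S\ref{sec:adjoint} we prove sufficiency, characterise the adjoint pseudo-algebras by representability, and compare our construction with Hermida's. Part \ref{part:acc} treats accessible 2-monads (\S\ref{sec:acc}) and gives the two examples (\S\ref{sec:ex}).

\part{General Theory}\label{part:general}

\section{Preliminaries on pseudo-algebras}\label{sec:prelim}

We write juxtaposition for composition of 1-cells and for whiskering, and a dot for vertical composition. Let $(T,\eta,\mu)$ be a 2-monad on $\K$. A pseudo-algebra $A$ has a structure map $a\colon TA\to A$ and invertible 2-cells $a_0\colon 1\To a\eta$ and $a_2\colon a\,Ta\To a\mu$, satisfying
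\[
(a_2\mu_T)\cdot(a_2T^2a)=(a_2T\mu)\cdot(a\,Ta_2),\qquad
(a_2\eta_T)\cdot(a_0a)=1=(a_2T\eta)\cdot(a\,Ta_0).
\]
A lax morphism $f\colon A\to B$ carries a 2-cell $\bar f\colon b\,Tf\To fa$ with
\begin{align}
(\bar f\eta)\cdot(b_0f)&=fa_0,\label{eq:unit}\\
(\bar f\mu)\cdot(b_2T^2f)&=(fa_2)\cdot(\bar f\,Ta)\cdot(b\,T\bar f).\label{eq:mult}
\end{align}
It is \emph{strong} if $\bar f$ is invertible, and \emph{strict} if $\bar f$ is an identity. An algebra 2-cell $\alpha\colon f\To g$ satisfies
\begin{equation}\label{eq:cell}
(\alpha a)\cdot\bar f=\bar g\cdot(b\,T\alpha).
\end{equation}
We write $\alg T$ and $\algl T$ for the 2-categories of strict algebras with strict and lax morphisms respectively. We write $\ps T$ and $\psl T$ for those of pseudo-algebras with strong and lax morphisms respectively.

Call a functor \textbf{concrete} if it is faithful and conservative, and an isomorphism in its codomain lifts uniquely once a lift of the source is given. The forgetful 2-functor $\psl T\to\K$ is locally concrete, since lax structure transports uniquely along invertible 2-cells.

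\begin{lemma}\label{lem:concrete}
An equivalence of categories $H$ which commutes with concrete functors to a common category is an isomorphism.
\end{lemma}
\begin{proof}
Given $\gamma\colon Hx\cong y$, lift the image of $\gamma$ in the base to $\gamma'\colon x\cong x'$. Uniqueness of lifts gives $H\gamma'=\gamma$, so $Hx'=y$. If $Hx=Hx'$, the identity comes from an isomorphism $x\cong x'$ over an identity, so $x=x'$.
\end{proof}

\subsection{Localisations}

A \textbf{localisation} in a 2-category is an adjunction $l\dashv i\colon A\to B$ with invertible counit. We then call $A$ a localisation of $B$. Localisations of pseudo-algebras are taken in $\psl T$.

By doctrinal adjunction \cite{Kel74}, left adjoints in $\psl T$ are strong, and an adjunction in $\K$ whose left adjoint is a strong morphism lifts to $\psl T$. So $A$ is a localisation of $B$ exactly when some strong morphism $B\to A$ has a fully faithful right adjoint in $\K$. The next lemma is the form for 2-monads of a familiar argument going back to Day \cite{Day72}.

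\begin{lemma}\label{lem:day}
Let $B$ be a pseudo-algebra, and let $l\dashv i\colon X\to B$ be a localisation in $\K$ with unit $\tau$. The following are equivalent.
\begin{enumerate}
\item[(a)] The localisation lifts to $\psl T$, for some pseudo-algebra structure on $X$.
\item[(b)] The 1-cell $t=il$ has a lax structure making $\tau$ an algebra 2-cell.
\item[(c)] The 2-cell $u=l\,b\,T\tau$ is invertible.
\end{enumerate}
Any two pseudo-algebras obtained as in (a) are isomorphic.
\end{lemma}
\begin{proof}
Clearly (a) implies (b). Assume (b), and put $v=(l\tau b)^{-1}\cdot(l\bar t)$. Equation \eqref{eq:cell} for $\tau$ gives $v\cdot u=1$. By interchange and $t\tau=\tau t$,
\[
u\cdot v=(v\,Tt)\cdot(l\,b\,Tt\,T\tau)=(v\,Tt)\cdot(u\,Tt)=1.
\]
This proves (c).

Assume (c), and put $a=l\,b\,Ti$ and $\bar l=u^{-1}\colon a\,Tl\To lb$. Each $T^nl$ has a right adjoint with invertible counit, so precomposition with it is fully faithful. There are therefore unique invertible $a_0$ and $a_2$ for which $(l,\bar l)$ satisfies \eqref{eq:unit} and \eqref{eq:mult}. Precompose the pseudo-algebra axioms for $X$ with $T^3l$ or $Tl$, and conjugate by the cells $\bar l$. They become the axioms for $B$ composed with $l$, so they hold. Doctrinal adjunction gives (a).

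Finally, let $l\dashv i\colon A\to B$ and $l'\dashv i'\colon A'\to B$ be two lifts. The algebra 2-cell $l'\tau i'\colon l'i'\To(l'i)(li')$ is invertible, and $l'i'\cong1$. By symmetry $l'i\colon A\to A'$ is an equivalence, hence strong. Its underlying 1-cell is isomorphic to $1_X$. Transport gives a strong morphism over $1_X$, which is an isomorphism.
\end{proof}

\subsection{Lax-idempotent 2-monads}

A 2-monad $(S,\zeta,\nu)$ on $\Lc$ is \textbf{lax-idempotent} if $\nu\dashv\zeta S$ with identity counit. This is the adjoint-pseudo-algebra property of \cite{Her01}. We use the following standard facts \cite{Kock95,KL97,Mar97,MW12}.
\begin{enumerate}
\item[(K1)] An object $X$ carries a pseudo-algebra structure if and only if $\zeta_X$ has a left adjoint with invertible counit. Every structure map $x$ is such a left adjoint, and is a strong morphism.
\item[(K2)] The forgetful 2-functor $\psl S\to\Lc$ is 2-fully faithful, that is, an isomorphism on hom-categories.
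\item[(K3)] If $h\colon SX\to Y$ is a strong morphism and $g\colon SX\to Y$ is any 1-cell, restriction along $\zeta_X$ is a bijection from 2-cells $h\To g$ to 2-cells $h\zeta_X\To g\zeta_X$.
\item[(K4)] A localisation in $\Lc$ of a pseudo-algebra carries a pseudo-algebra structure.
\end{enumerate}
To see (K4), let $l\dashv i\colon X\to Y$ be a localisation and $y\dashv\zeta_Y$. Then $ly$ is left adjoint to the fully faithful 1-cell $\zeta_Yi=Si\,\zeta_X$. As $Si$ is fully faithful, so is $\zeta_X$, and $l\,y\,Si\dashv\zeta_X$. Now apply (K1).

A \textbf{morphism of 2-monads} $(U,J)\colon(\Lc,S)\to(\K,T)$ is a 2-functor $U\colon\Lc\to\K$ with a 2-natural $J\colon TU\To US$ such that
\[
J_X\,\eta_{UX}=U\zeta_X,\qquad J_X\,\mu_{UX}=U\nu_X\,J_{SX}\,TJ_X.
\]
It induces a 2-functor
\[
\Phi\colon\psl S\longrightarrow\psl T,\qquad (X,x)\mapsto(UX,\,Ux\,J_X),\qquad (f,\bar f)\mapsto(Uf,\,U\bar f\,J_X),
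\]
which preserves strict algebras, strict morphisms and strong morphisms.

\begin{definition}
Such a morphism is an \textbf{adjoint presentation} of $T$ if $S$ is lax-idempotent and $\Phi$ gives 2-equivalences
\[
\alg S\simeq\alg T,\qquad \ps S\simeq\ps T,\qquad \psl S\simeq\psl T.
\]
\end{definition}

\section{Classifiers of lax morphisms}\label{sec:class}

A \textbf{classifier} for a pseudo-algebra $A$ is a strict algebra $QA$ with a lax morphism $p_A\colon A\to QA$ inducing isomorphisms
\[
\alg T(QA,C)\cong\psl T(A,C)
\]
for all strict algebras $C$. It has the \textbf{extension property} if the following holds for every pseudo-algebra $D$, every strong $f\colon QA\to D$ and every lax $g\colon QA\to D$: restriction is a bijection from algebra 2-cells $f\To g$ to algebra 2-cells $fp_A\To gp_A$.

We consider three conditions on $T$.
\begin{enumerate}
\item[\textbf{(C)}] Every pseudo-algebra has a classifier.
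\item[\textbf{(E)}] The classifiers of strict algebras have the extension property.
\item[\textbf{(L)}] Every pseudo-algebra is a localisation of a strict algebra.
\end{enumerate}

\begin{proposition}\label{prop:necessary}
If $T$ has an adjoint presentation, then (C), (E) and (L) hold. For (L) it suffices to have a morphism from a lax-idempotent 2-monad such that every pseudo-$T$-algebra is equivalent to one in the image of $\Phi$.
\end{proposition}
\begin{proof}
By (K1) and (K2), a pseudo-$S$-algebra $X$ is a localisation of the strict algebra $SX$. Applying $\Phi$ and composing with an adjoint equivalence gives (L).

For a strict $S$-algebra $Y$, restriction along $\zeta_X$ gives
\[
\alg S(SX,Y)\cong\Lc(X,Y)\cong\psl S(X,Y).
\]
So $\zeta_X$ is a classifier, and it has the extension property by (K2) and (K3). The three 2-equivalences carry these statements to $T$.
\end{proof}

The next proof uses comma objects of lax morphisms as in \cite{Lack05}. Here the vertex of the cospan is only a pseudo-algebra, but the comma object is nevertheless strict.

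\begin{proposition}\label{prop:comma}
If $\K$ has comma objects, every classifier has the extension property.
\end{proposition}
\begin{proof}
Let $B=QA$, and let $f,g\colon B\to D$ be strong and lax respectively. Form the comma object $W$ in $\K$, with projections $u,v\colon W\to B$ and 2-cell $\lambda\colon fu\To gv$. Define $w\colon TW\to W$ by
\begin{equation}\label{eq:w}
uw=b\,Tu,\qquad vw=b\,Tv,\qquad \lambda w=(\bar g\,Tv)\cdot(d\,T\lambda)\cdot(\bar f\,Tu)^{-1}.
\end{equation}
As $B$ is strict, equations \eqref{eq:unit} and \eqref{eq:mult} for $f$ and $g$ give
\begin{align*}
\lambda w\eta&=(d_0gv)^{-1}\cdot(d\eta\lambda)\cdot(d_0fu)=\lambda,\\
\lambda w\,Tw&=(\bar g\mu T^2v)\cdot(d_2T^2(gv))\cdot(d\,Td\,T^2\lambda)\cdot(d_2T^2(fu))^{-1}\cdot(\bar f\mu T^2u)^{-1}=\lambda w\mu .
\end{align*}
The corresponding equations for $u$ and $v$ are immediate. So $W$ is a strict algebra, $u$ and $v$ are strict morphisms, and $\lambda$ is an algebra 2-cell.

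Let $r,s\colon A'\to B$ be lax morphisms from a pseudo-algebra. A 2-cell $\alpha\colon fr\To gs$ in $\K$ corresponds to a 1-cell $k\colon A'\to W$ with $uk=r$ and $vk=s$. By \eqref{eq:w}, the pair $(\bar r,\bar s)$ defines a 2-cell $\bar k\colon w\,Tk\To ka'$ exactly when $\alpha$ satisfies \eqref{eq:cell}. In that case $(k,\bar k)$ is a lax morphism, since $u$ and $v$ are jointly faithful. It is strict if $r$ and $s$ are.

Hence algebra 2-cells $f\To g$ correspond to strict $k\colon QA\to W$ with $uk=vk=1$. Likewise, algebra 2-cells $fp_A\To gp_A$ correspond to lax $k\colon A\to W$ with $uk=vk=p_A$. The universal property of $QA$ identifies these two sets by restriction along $p_A$.
\end{proof}

\begin{remark}\label{rmk:retract}
Suppose that $\K$ has comma objects and (C) holds. To verify (L) for $A$, it is enough to find a strict algebra $B$, a lax $i\colon A\to B$ and a strong $r\colon B\to A$ with $ri\cong1$. Indeed, $i$ factors through $p_A$, which gives a strong $s\colon QA\to A$ with $\kappa\colon sp_A\cong1$. The extension property gives $\tau\colon1\To p_As$ with $\tau p_A=p_A\kappa^{-1}$. The 2-cell $(\kappa s)\cdot(s\tau)$ restricts to an identity along $p_A$, so it is an identity. Thus $s\dashv p_A$.

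Adjunctions between a weak algebra and its classifier have been studied as a lax form of coherence, under hypotheses on $T$; see \cite{Lack14} and \cite[Ch.~4]{Ste25}.
\end{remark}

\section{Virtual algebras}\label{sec:virt}

Assume (C). The classifiers form a left 2-adjoint $Q$ to the inclusion $\alg T\to\psl T$, with unit $p$ and counit $\varepsilon$. This gives a 2-comonad $(Q,\varepsilon,Qp)$ on $\alg T$.

\begin{definition}
A \textbf{virtual $T$-algebra} $\X=(X,j,B,\beta)$ consists of an object $X$ of $\K$, a strict $Q$-coalgebra $\beta\colon B\to QB$ in $\alg T$, and a 1-cell $j\colon X\to B$ of $\K$, such that:
\begin{enumerate}
\item[(V1)] $\beta j=p_Bj$ in $\K$;
\item[(V2)] for every strict algebra $C$, restriction along $j$ is a concrete functor $\alg T(B,C)\to\K(X,C)$.
\end{enumerate}
These are the objects of a 2-category $\Virt(T)$.
\begin{description}
\item[morphisms] A morphism $\X\to\X'$ is a pair $(f,g)$, where $f\colon X\to X'$ is a 1-cell of $\K$, $g\colon B\to B'$ is a strict coalgebra morphism, and $gj=j'f$.
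\item[2-cells] A 2-cell is a pair $(\varphi,\gamma)$, where $\varphi$ is a 2-cell of $\K$, $\gamma$ is a coalgebra 2-cell, and $\gamma j=j'\varphi$.
\end{description}
Write $U\X=X$ and $F\X=B$.
\end{definition}

The name is borrowed from \cite{CS10}. For a multicategory, $X$ is the category of unary arrows and $B$ is the free strict monoidal category. Condition (V2) reflects the fact that the objects of $X$ freely generate those of $B$.

\begin{lemma}\label{lem:U}
In the definition of a 2-cell, compatibility of the algebra 2-cell $\gamma$ with the coalgebra structures is automatic. The 2-functor $U\colon\Virt(T)\to\K$ is locally concrete.
\end{lemma}
\begin{proof}
For any algebra 2-cell $\gamma$ between strict morphisms with $\gamma j=j'\varphi$, we have
\begin{equation}\label{eq:coalg}
\beta'\gamma j=\beta'j'\varphi=p_{B'}j'\varphi=p_{B'}\gamma j=Q\gamma\,p_Bj=Q\gamma\,\beta j.
\end{equation}
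The first claim follows from faithfulness in (V2). Local faithfulness and conservativity of $U$ also follow at once from (V2).

Now let $(f,g)$ be a morphism and $\varphi\colon f\cong f'$. By (V2) there is a unique $\gamma\colon g\cong g'$ in $\alg T$ with $\gamma j=j'\varphi$. By \eqref{eq:coalg}, $\beta'\gamma$ and $Q\gamma\,\beta$ are lifts of one isomorphism with the same source $\beta'g=Qg\,\beta$. They therefore agree, and so do their targets. Thus $g'$ is a coalgebra morphism, and $(\varphi,\gamma)$ is the required unique lift.
\end{proof}

Define a 2-functor $R\colon\psl T\to\Virt(T)$ by
\[
RA=(A,p_A,QA,Qp_A),\qquad Rf=(f,Qf),\qquad R\alpha=(\alpha,Q\alpha).
\]
Condition (V1) is naturality of $p$. Condition (V2) holds because restriction along $p_A$ is the composite $\alg T(QA,C)\cong\psl T(A,C)\to\K(A,C)$. The composite $UR$ is the forgetful 2-functor, and $FR=Q$.

\begin{proposition}\label{prop:adj}
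The 2-functor $F$ is left 2-adjoint to $R\colon\alg T\to\Virt(T)$, with unit $\zeta_\X=(j,\beta)$ and counit $\varepsilon$. Moreover $R$ is 2-fully faithful on $\algl T$.
\end{proposition}
\begin{proof}
Let $C$ be a strict algebra. Coalgebra morphisms $g\colon B\to QC$ correspond to strict morphisms $h\colon B\to C$, by $h=\varepsilon_Cg$ and $g=Qh\,\beta$. Then $gj=p_Chj$ by (V1). Since $\varepsilon_Cp_C=1$, the equation $gj=p_Cf$ holds exactly when $f=hj$. The same argument applies to 2-cells, so $\Virt(T)(\X,RC)\cong\alg T(B,C)$.

For $\X=RA$ this gives $\Virt(T)(RA,RC)\cong\psl T(A,C)$, and the isomorphism sends $Rf$ to $f$.
\end{proof}

\section{Adjoint pseudo-algebras}\label{sec:adjoint}

In this section we assume (C) and (E), except in Theorem \ref{thm:main}, which has no hypotheses. Let $(S,\zeta,\nu)$ be the 2-monad $RF$ on $\Virt(T)$. For a strict algebra $B$ we have $SRB=RQB$ and $\zeta_{RB}=Rp_B$, and $RB$ is a strict $S$-algebra with structure map $R\varepsilon_B$.

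\subsection{The lax-idempotent 2-monad}

\begin{proposition}\label{prop:kz}
For each strict algebra $B$ there is an adjunction $\varepsilon_B\dashv p_B$ in $\algl T$ with identity counit. The 2-monad $S$ is lax-idempotent. The 1-cells $J_\X=b\,Tj\colon TX\to B$ make $(U,J)$ a morphism of 2-monads from $S$ to $T$.
\end{proposition}
\begin{proof}
By (E) there is a unique $\theta_B\colon1\To p_B\varepsilon_B$ with $\theta_Bp_B=1$. The 2-cell $\varepsilon_B\theta_B$ restricts to an identity along $p_B$, so it is an identity by (E). This is the adjunction.

For strict $h\colon B\to B'$, the 2-cells $Qh\,\theta_B$ and $\theta_{B'}Qh$ have the same restriction along $p_B$, so they agree. Applying $R$ with $B=F\X$ now gives $\nu\dashv\zeta S$ with identity counit.

The 1-cells $J_\X$ are 2-natural, and $J_\X\eta=j=U\zeta_\X$. Write $c$ for the structure map of $QB$. Since $\varepsilon_B$ is strict,
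\begin{equation}\label{eq:J}
\varepsilon_B\,J_{RB}=\varepsilon_B\,c\,Tp_B=b.
\end{equation}
Hence $U\nu_\X\,J_{S\X}\,TJ_\X=b\,T(b\,Tj)=J_\X\,\mu$.
\end{proof}

\subsection{Monadicity}

By (K2), we may apply $\Phi$ to any 1-cell or 2-cell of $\Virt(T)$ between pseudo-$S$-algebras.

\begin{theorem}[Monadicity]\label{thm:monadicity}
Assume (C) and (E).
\begin{enumerate}
\item The 2-functor $\Phi\colon\psl S\to\psl T$ is 2-fully faithful, and it preserves and reflects strong morphisms.
\item A pseudo-$T$-algebra $A$ is isomorphic to one in the image of $\Phi$ if and only if it is a localisation of a strict algebra. In that case $RA$ is a pseudo-$S$-algebra, $\Phi RA\cong A$, and $A$ is a localisation of $QA$.
\item The 2-functor $\Phi\colon\alg S\to\alg T$ is a 2-equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
\underline{Step 1: $\Phi R$ is the identity on $\algl T$.}
On objects this is \eqref{eq:J}. Let $f\colon B\to B'$ be lax. By Proposition \ref{prop:adj}, the lax $S$-structure of $Rf$ has the form $R\omega$ for an algebra 2-cell $\omega\colon\varepsilon_{B'}Qf\To f\varepsilon_B$. The unit axiom says that $\omega p_B=1$. Equation \eqref{eq:cell} for $\omega$ reads
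\[
\omega c=(\bar f\,T\varepsilon_B)\cdot(b'\,T\omega).
\]
Precomposing with $Tp_B$ gives $\omega J_{RB}=\bar f$, that is, $\Phi Rf=f$. On 2-cells the claim is clear.

Since $R$ is 2-fully faithful on $\algl T$, it follows that $R\Phi$ is the identity on each hom-category $\Virt(T)(RB,RB')$. This applies in particular to $\Virt(T)(S\X,S\Y)$.

\smallskip
\noindent\underline{Step 2: $\Phi$ is 2-fully faithful.}
Let $(\X,x)$ and $(\Y,y)$ be pseudo-$S$-algebras. Define a functor from $\psl T(\Phi\X,\Phi\Y)$ to $\Virt(T)(\X,\Y)$ by
\[
\Psi(g)=y\;R(\Phi\zeta_\Y\;g\;\Phi x)\;\zeta_\X .
\]
Step 1 gives
\[
\Phi\Psi(g)=\Phi(y\zeta_\Y)\,g\,\Phi(x\zeta_\X)\cong g,\qquad
\Psi\Phi(f)=y\zeta_\Y\,f\,x\zeta_\X\cong f,
\]
naturally in $g$ and $f$. So $\Phi$ is an equivalence on this hom-category. Both sides are concrete over $\K(U\X,U\Y)$, by Lemma \ref{lem:U}. Lemma \ref{lem:concrete} shows that $\Phi$ is an isomorphism there.

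\smallskip
\noindent\underline{Step 3: $\Phi$ reflects strong morphisms.}
Suppose that $f\colon\X\to\Y$ has $\Phi f$ strong. Put $B=F\X$ and $h=fx\colon RB\to\Y$, and consider the structure cell
\[
\bar h\colon y\,Sh\To h\,R\varepsilon_B.
\]
The source and target of $\Phi\bar h$ are strong morphisms $QB\to\Phi\Y$. Its restriction along $p_B=\Phi\zeta_{RB}$ is invertible, by the unit axiom for $h$. By (E), the inverse of this restriction extends to an inverse of $\Phi\bar h$. So $\bar h$ is invertible.

Now $\bar h=(f\bar x)\cdot(\bar f\,Sx)$ with $\bar x$ invertible, so $\bar f\,Sx$ is invertible. Since $Sx\,S\zeta_\X\cong1$, so is $\bar f$. This proves (1).

\smallskip
\noindent\underline{Step 4: the image.}
Each $\Phi\X$ is a localisation of the strict algebra $\Phi S\X=F\X$, by (K1). Conversely, let $A$ be a localisation of a strict algebra $B$. Then $RA$ is a localisation of $RB$, and hence a pseudo-$S$-algebra by (K4). Both $\Phi RA$ and $A$ are localisations of $\Phi RB=B$, over the same adjunction in $\K$. They are isomorphic by Lemma \ref{lem:day}. Finally, $\Phi RA$ is a localisation of $FRA=QA$. This proves (2).

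\smallskip
\noindent\underline{Step 5: strict algebras.}
Both $R$ and $\Phi$ preserve strict morphisms. By Step 1, $R\colon\alg T\to\alg S$ is therefore 2-fully faithful, with $\Phi R=1$. It remains to show that it is essentially surjective.

Let $(\X,x)$ be a strict $S$-algebra and put $A=\Phi\X$. Define
\[
k=R(\Phi x)\,\zeta_\X\colon\X\to RA,\qquad k'=x\,R(\Phi\zeta_\X)\colon RA\to\X .
\]
We have $x\zeta_\X=1$, and $\zeta_\X x=R\Phi(\zeta_\X x)$ by Step 1. These give $kk'=1$, $k'k=1$ and $kx=R(\Phi x)$. The last of these is a strict $S$-morphism, so
\[
k\,x\,Sx=k\,x\,\nu_\X=R\varepsilon_A\,Sk\,Sx.
\]
Since $Sx$ is a split epimorphism, $kx=R\varepsilon_A\,Sk$. Thus $k$ is an isomorphism in $\alg S$.
\end{proof}

\begin{theorem}[Existence of adjoint presentations]\label{thm:main}
Let $T$ be any 2-monad on any 2-category $\K$. Then
\begin{center}
\fbox{$T$ has an adjoint presentation $\iff$ (C), (E) and (L) hold.}
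\end{center}
In that case $(U,J)\colon(\Virt(T),S)\to(\K,T)$ is one. If $\K$ has comma objects, condition (E) can be omitted.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{prop:necessary}. Sufficiency is Proposition \ref{prop:kz} together with Theorem \ref{thm:monadicity}. The last sentence is Proposition \ref{prop:comma}.
\end{proof}

\subsection{Representability}

Hermida \cite[\S5.2]{Her01} characterises his adjoint pseudo-algebras by two conditions: a bimodule is representable, and an associativity cell is invertible. Both have counterparts for arbitrary $T$. Condition (L) is not needed here.

\begin{theorem}[Representability]\label{thm:rep}
A virtual algebra $\X=(X,j,B,\beta)$ carries a pseudo-$S$-algebra structure if and only if:
\begin{enumerate}
\item $j$ has a left adjoint $l$ in $\K$, with unit $\tau$ and invertible counit $\kappa$;
\item the 2-cell $l\,b\,T\tau$ is invertible.
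\end{enumerate}
\end{theorem}
\begin{proof}
If $x\dashv\zeta_\X$ is a pseudo-algebra structure, apply $\Phi$ to this adjunction and use Lemma \ref{lem:day}.

Conversely, assume (1) and (2). By Lemma \ref{lem:day}, $X$ underlies a pseudo-algebra $A$ such that $l\dashv j$ lifts to $\psl T$. By Theorem \ref{thm:monadicity}, $RA$ is a pseudo-$S$-algebra. By (K4), it suffices to prove that $\X\simeq RA$.

We first show that $\beta j=p_Bj$ as lax morphisms $A\to QB$. Their underlying 1-cells agree by (V1). Their structure cells are thus parallel 2-cells with target $p_Bja$. Both become $\bar j$ after composition with $\varepsilon_B$, because $\varepsilon_B\beta=1=\varepsilon_Bp_B$. Since $\varepsilon_B\dashv p_B$ with identity counit, they are equal.

Put $\hat\jmath=\varepsilon_B\,Qj\colon QA\to B$, so that $\hat\jmath\,p_A=j$. The strict morphisms $\beta\hat\jmath$ and $Qj$ restrict along $p_A$ to $\beta j$ and $p_Bj$. Hence
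\[
\beta\hat\jmath=Qj=Q\hat\jmath\;Qp_A.
\]
So $e=(1_X,\hat\jmath)\colon RA\to\X$ is a morphism of virtual algebras, and $\zeta_\X e=Rj$. Put $e'=Rl\;\zeta_\X$. Then
\[
e'e=R(lj)\cong1,\qquad ee'=(lj,\ \varepsilon_B\,Q(jl)\,\beta).
\]
By (V1) and a triangle identity, $\varepsilon_B\,Q\tau\,\beta j=\tau j=j\kappa^{-1}$. Therefore $(\kappa^{-1},\varepsilon_B\,Q\tau\,\beta)$ is a 2-cell $1\To ee'$. It is invertible by Lemma \ref{lem:U}.
\end{proof}

\subsection{Comparison with other constructions}

A \textbf{resolution} of $T$ consists of:
\begin{itemize}
\item a locally concrete 2-functor $U'\colon\Lc'\to\K$;
\item a 2-fully faithful $R'\colon\algl T\to\Lc'$ such that $U'R'$ is the forgetful 2-functor;
\item a left 2-adjoint $F'$ to the restriction of $R'$ to $\alg T$, with unit $\zeta'$.
\end{itemize}
By Lemma \ref{lem:U} and Proposition \ref{prop:adj}, $\Virt(T)$ is a resolution. In any resolution, $F'R'C$ is a classifier for the strict algebra $C$, with $R'p_C=\zeta'_{R'C}$. We identify it with $QC$.

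\begin{proposition}\label{prop:terminal}
For each resolution there is a unique 2-functor $N\colon\Lc'\to\Virt(T)$ with
\[
UN=U',\qquad FN=F',\qquad NR'=R,\qquad N\zeta'=\zeta N.
\]
It is 2-fully faithful if each component of $\zeta'$ is $U'$-cartesian, on 1-cells and on 2-cells.
\end{proposition}
\begin{proof}
Since $\zeta_\X=(j,\beta)$, the equations force
\[
NZ=(U'Z,\ U'\zeta'_Z,\ F'Z,\ F'\zeta'_Z),\qquad Nk=(U'k,F'k),
\]
and likewise on 2-cells. Here $F'\zeta'_Z$ is the canonical coalgebra structure, and (V1) is naturality of $\zeta'$. Condition (V2) follows from $\alg T(F'Z,C)\cong\Lc'(Z,R'C)$ and local concreteness of $U'$. The four equations hold by inspection.

Let $(f,g)\colon NZ\to NZ'$ be a morphism. The transpose $Z\to R'F'Z'$ of $g$ lies over $U'\zeta'_{Z'}\,f$. If $\zeta'_{Z'}$ is cartesian, this transpose is $\zeta'_{Z'}k$ for a unique $k$ over $f$. Equivalently, $(f,g)=Nk$ for a unique $k$. The argument for 2-cells is the same.
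\end{proof}

\begin{remark}
Under Hermida's hypotheses, his 2-category of normal lax algebras is a resolution \cite[\S\S5--6]{Her01}. The cartesian condition is the full faithfulness of its unit, proved in \cite[\S5.1]{Her01}. His 2-category thus embeds fully in $\Virt(T)$, compatibly with the two lax-idempotent 2-monads.
\end{remark}

\part{Accessible 2-Monads}\label{part:acc}

\section{Locally presentable presentations}\label{sec:acc}

A 2-category is \emph{locally presentable} if it is cocomplete and its underlying category is locally presentable. Such a 2-category is also complete. A 2-monad on it is \emph{accessible} if it preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. Throughout this section, $T$ is an accessible 2-monad on a locally presentable $\K$.

\begin{proposition}\label{prop:lp}
Conditions (C) and (E) hold, $\Virt(T)$ is locally presentable, and $S$ is accessible.
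\end{proposition}
\begin{proof}
The 2-category $\alg T$ is locally presentable \cite{BKP89,AR94}. By \cite[\S2]{Lack02}, $QA$ exists and is the lax codescent object of a diagram of free algebras on $A$, $TA$ and $T^2A$. This gives (C), and shows that the comonad $Q$ is accessible. Condition (E) is Proposition \ref{prop:comma}.

Let $\mathcal W$ be defined like $\Virt(T)$, but without (V2). It is cocomplete: take the colimit of the $X$'s in $\K$ and of the $B$'s in $\alg T$, induce $j$ and $\beta$, and check the equations on the colimit cocone. Its underlying category is obtained from that of $\K\times\alg T$ by inserters and equifiers of accessible functors. It is therefore accessible \cite[\S2.H]{AR94}.

Let $\mathbf 2$, $\mathbf I$ and $\mathbf P$ be the free arrow, the free isomorphism and the free parallel pair. A functor is concrete exactly when it has the unique right lifting property with respect to
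\[
\mathbf P\to\mathbf 2,\qquad \mathbf 2\to\mathbf I,\qquad \mathbf 1\to\mathbf I.
\]
Restriction along $j$ is isomorphic to $\alg T(J_\X,C)$, where $J_\X\colon TX\to B$ is the strict morphism out of the free algebra. So (V2) says that, for each of these three functors $\mathbf C\to\mathbf D$, the comparison
\[
(\mathbf D\otimes TX)+_{\mathbf C\otimes TX}(\mathbf C\otimes B)\longrightarrow\mathbf D\otimes B
\]
is invertible in $\alg T$; here $\otimes$ denotes the tensor by a category. Both sides are cocontinuous in $\X\in\mathcal W$. Hence $\Virt(T)$ is closed under colimits in $\mathcal W$. It is accessible, being a joint inverter of three transformations between accessible functors. So it is locally presentable.

Finally, $F$ is cocontinuous, and $R$ is a right adjoint between locally presentable categories. Hence $S=RF$ is accessible.
\end{proof}

\begin{corollary}\label{cor:acc}
The following are equivalent.
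\begin{enumerate}
\item Every pseudo-$T$-algebra is a localisation of a strict one.
\item There is a morphism from a lax-idempotent 2-monad to $T$ such that every pseudo-$T$-algebra is equivalent to one in the image of $\Phi$.
\item $T$ has an adjoint presentation by an accessible 2-monad on a locally presentable 2-category.
\end{enumerate}
They hold whenever every pseudo-$T$-algebra is equivalent to a strict one.
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:lp} show that (1) implies (3). Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{prop:necessary}. An adjoint equivalence is a localisation.
\end{proof}

By Power's coherence theorem \cite{Pow89}, this covers every accessible 2-monad on $\Cat$ which preserves bijective-on-objects functors. An example is the 2-monad for commutative monoids in $\Cat$, which does not even preserve pullbacks.

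To dispense with (L), we use the following known result \cite{BKP89,Lack10}, also recalled in \cite[\S1]{LS12}. There is an accessible 2-monad $T'$ on $\K$ with an isomorphism
\begin{equation}\label{eq:prime}
\algl{T'}\cong\psl T
\end{equation}
over $\K$, under which strict morphisms correspond and strong morphisms correspond. The 2-monad $T'$ is the one which classifies pseudo-morphisms of 2-monads out of $T$.

\begin{theorem}[Pseudo-algebras as universal properties]\label{thm:all}
Let $T$ be any accessible 2-monad on a locally presentable 2-category $\K$. There are a locally presentable 2-category $\Lc$, a 2-functor $U\colon\Lc\to\K$, and an accessible lax-idempotent 2-monad $S$ on $\Lc$, with 2-equivalences over $\K$
\begin{center}
\fbox{$\ps T\simeq\ps S,\qquad \psl T\simeq\psl S.$}
\end{center}
Moreover, $\alg S$ is 2-equivalent to the 2-category of pseudo-$T$-algebras and strict morphisms.
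\end{theorem}
\begin{proof}
Take $\Lc=\Virt(T')$, with its 2-monad $S$. We claim that every localisation $A$ of a strict $T'$-algebra $B$ is isomorphic to a strict $T'$-algebra.

The underlying localisation in $\K$ satisfies condition (b) of Lemma \ref{lem:day} for $T'$. That condition refers only to lax endomorphisms of $B$ and their 2-cells. By \eqref{eq:prime}, it therefore holds for $T$ as well. So the localisation lifts to $\psl T\cong\algl{T'}$. By the uniqueness in Lemma \ref{lem:day}, applied to $T'$, this strict lift is isomorphic to $A$. The claim follows.

Now apply Theorem \ref{thm:monadicity} to $T'$. The 2-functor $\Phi$ is 2-fully faithful and $\Phi R=1$ on $\algl{T'}$. By the claim, each $\Phi\X$ is isomorphic to a strict $T'$-algebra. Hence $R\colon\algl{T'}\to\psl S$ is a 2-equivalence over $\K$. It preserves and reflects strong morphisms by part (1) of that theorem, and $\alg{T'}\simeq\alg S$ by part (3). Combine this with \eqref{eq:prime} and Proposition \ref{prop:lp}.
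\end{proof}

\section{Two finitary examples}\label{sec:ex}

Shulman \cite{Shu12} gave a finitary 2-monad with a pseudo-algebra which is not equivalent to a strict one. There, part of the underlying diagram is too rigid to be enlarged by an equivalence. We adapt this mechanism to locate condition (L).

Let $\widehat\K=\Cat^{\to}\times\Cat$, with objects $X=(\pi\colon X_1\to X_0,\ X_2)$. Let $\K$ be the full sub-2-category in which $X_0$ is \emph{gaunt}, meaning that its isomorphisms are identities. It is closed under limits and filtered colimits in $\widehat\K$, and so it is locally finitely presentable. Put $PX=X_1\times_{X_0}X_1$.

Fix a monoid $M$ and a homomorphism $\chi\colon M\to\mathbb Z/2$, writing $\mathbb Z/2$ additively. For $z=(x,y)$ in $PX$, let $m*z$ be $(x,y)$ if $\chi(m)=0$ and $(y,x)$ if $\chi(m)=1$. Define
\[
T_MX=(M\times X_1\to M\times X_0,\ \ X_2+PX).
\]
Then $P(T_MX)=M\times PX$. The unit is given by $1\in M$ and the inclusion of $X_2$. On the first two components, the multiplication is that of $M$. On the third it is the functor
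\[
X_2+PX+M\times PX\longrightarrow X_2+PX
\]
which is the identity on $X_2+PX$ and sends $(m,z)$ to $m*z$. The monad laws follow from $1*z=z$ and $(km)*z=m*(k*z)$.

This is a finitary 2-monad on $\widehat\K$, and it restricts to $\K$. A strict algebra $Y$ consists of actions of $M$ on $Y_1$ and $Y_0$ making $\pi$ equivariant, and a functor $n\colon PY\to Y_2$ with $n(mz)=n(m*z)$.

Define a pseudo-algebra $A$ in $\K$ as follows. Let $A_0=A_1=\mathbf 1$, and let $A_2$ be the group $\mathbb Z/2$ regarded as a one-object category. Let $a$ be the unique 1-cell with $a\eta=1$, and let the unit constraint be the identity. The third component of $T_M^2A$ is $A_2+\mathbf 1+M$. Let the associativity constraint be $\chi(m)$ at $m\in M$, and the identity elsewhere. The pseudo-algebra axioms reduce to $\chi(1)=0$ and $\chi(km)=\chi(k)+\chi(m)$.

\begin{lemma}\label{lem:obstruction}
Let $Y$ be a strict algebra admitting a lax morphism $q\colon Y\to A$. There are no $x\in Y_1$ and $m\in M$ with
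\[
\chi(m)=1,\qquad m^2x=x,\qquad m\,\pi x=\pi x.
\]
\end{lemma}
\begin{proof}
Evaluate \eqref{eq:mult} for $q$ at an object $(m,z)$ of the summand $M\times PY$ of $T_M^2Y$. The term $a\,T\bar q$ is an identity there, since $A_1=\mathbf 1$. So in $\mathbb Z/2$ we have
\[
\bar q_{m*z}+\chi(m)=\bar q_{mz}.
\]
Given $x$ and $m$ as in the statement, $z=(x,mx)$ lies in $PY$, and $mz=(mx,x)=m*z$. This forces $\chi(m)=0$, a contradiction.
\end{proof}

\begin{theorem}[Sharpness]\label{thm:examples}
Consider $T_M$ on $\K$, with $M$ generated by an element $\sigma$ and $\chi(\sigma)=1$.
\begin{enumerate}
\item If $M=\{1,\sigma\}$ with $\sigma^2=1$, then (L) fails. No morphism from a lax-idempotent 2-monad to $T_M$ induces even a biequivalence on pseudo-algebras.
\item If $M=\{1,\sigma,\sigma^2\}$ with $\sigma^3=\sigma$, then $T_M$ has an adjoint presentation, but $A$ is not equivalent to a strict algebra.
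\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $q\dashv i\colon A\to Y$ is a localisation with $Y$ strict. Then $i$ picks out a terminal object $x$ of $Y_1$ such that $\pi x$ is terminal in $Y_0$. Since $\sigma$ acts by an automorphism, $\sigma\pi x$ is also terminal. As $Y_0$ is gaunt, $\sigma\pi x=\pi x$. Also $\sigma^2x=x$, which contradicts Lemma \ref{lem:obstruction}. The second assertion follows from Proposition \ref{prop:necessary}.

\smallskip
(2) Suppose that $q\colon Y\to A$ is an equivalence with $Y$ strict. Then $Y_0$ is gaunt and equivalent to $\mathbf 1$, so it is terminal. The category $Y_1$ has an object $x_0$, and $x=\sigma x_0$ satisfies $\sigma^2x=x$. This again contradicts Lemma \ref{lem:obstruction}.

It remains to verify (L). Let $D$ be a pseudo-algebra in $\K$, and regard it as a pseudo-algebra in $\widehat\K$. We use Power's theorem in the form recalled in \cite[\S2]{Shu12}: if a 2-monad preserves the left class of an enhanced factorisation system whose right class consists of fully faithful 1-cells, then each of its pseudo-algebras is equivalent to a strict one.

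The pointwise bijective-on-objects and pointwise fully faithful 1-cells form such a system on $\widehat\K$, and $T_M$ preserves the former. So $D$ is equivalent to a strict algebra in $\widehat\K$. By Theorem \ref{thm:monadicity}(2), $D$ is a localisation of its classifier $\widehat QD$ in $\widehat\K$. We show that $\widehat QD$ lies in $\K$.

Since $D_0$ is gaunt, $M$ acts strictly on it. A category $Z$ with a strict $M$-action gives a strict algebra $(1\colon Z\to Z,\ \mathbf 1)$. Strict or lax morphisms into this algebra are just strict or lax $M$-morphisms from the $0$-component to $Z$, and likewise for 2-cells. Hence $(\widehat QD)_0$ is the classifier of lax $M$-morphisms out of $D_0$. This classifier has the following description.
\begin{description}
\item[objects] Pairs $(m,x)$ with $m\in M$ and $x\in D_0$. The monoid acts on the first entry.
\item[morphisms] An arrow $(m,x)\to(m',x')$ is a pair $(k,\varphi)$ with $m=m'k$ and $\varphi\colon kx\to x'$.
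\item[composition] $(k',\varphi')(k,\varphi)=(k'k,\ \varphi'\circ k'\varphi)$.
\end{description}
Indeed, a lax morphism $f$ extends uniquely to the strict morphism which sends $(m,x)$ to $m\,fx$ and $(k,\varphi)$ to $m'(f\varphi\circ\bar f_{k,x})$.

The only invertible element of $M$ is $1$. So an invertible arrow $(k,\varphi)$ has $k=1$ and $\varphi$ invertible, and is therefore an identity. Thus $(\widehat QD)_0$ is gaunt, and (L) holds in $\K$. Corollary \ref{cor:acc} gives the adjoint presentation.
\end{proof}

\begin{remark}
By part (1), it is necessary in general to give up the strict $T$-algebras in Theorem \ref{thm:all}. In part (2), the 2-monad $S$ on $\Virt(T_M)$ is accessible and lax-idempotent, and it has a pseudo-algebra which is not equivalent to a strict one. So the coherence theorem of \cite[\S7]{Her01} does not follow from the existence of an adjoint presentation alone.
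\end{remark}

\end{document}
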